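\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\Ai}{\mathop{\rm Ai}\nolimits}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\bF}{\mathbf F}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{cor}{Corollary}

\begin{document}

\title{The transition zone in the long-time asymptotics for the integrable nonlocal nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0$ with initial data tending to $0$ as $x\to-\infty$ and to $A>0$ as $x\to+\infty$. Rybalko and Shepelsky described the solution for large $t$ on the curves $|x|^{2-\alpha}/t=const$, $0<\alpha<1$, for data with one eigenvalue and analytic reflection coefficients. We obtain asymptotic formulas that are uniform in the whole zone $0<|x|\le t^{1-\eta}$, for any $\eta>0$. Analyticity is not required, and in the nondegenerate case any number of simple eigenvalues is allowed. In that case the zone contains a front at $|x|\sim2\sqrt{t\ln t/\pi}$, which is described by Airy functions. We also find the main term for $x<0$ and $0<\alpha\le2/3$, which was left open. Contrary to what was expected, it has the same form as for $\alpha>2/3$.
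\end{abstract}

\section{Introduction}
This paper concerns the Cauchy problem for the focusing nonlocal nonlinear Schr\"odinger (NNLS) equation
\begin{equation}\label{nnls}
iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0,\qquad q(x,0)=q_0(x),
\end{equation}
where $x\in\R$, $t>0$, and
\begin{equation}\label{bc}
q(x,t)\to0\quad(x\to-\infty),\qquad q(x,t)\to A>0\quad(x\to+\infty).
\end{equation}
Let $q_{0A}$ be the pure step, equal to $0$ for $x<0$ and to $A$ for $x>0$. We suppose that $q_0$ has bounded variation and that
\begin{equation}\label{mom}
\int_\R|x|^j\,|q_0(x)-q_{0A}(x)|\,dx<\infty,\qquad j=0,1,2,\dots
\end{equation}

Equation (\ref{nnls}) is due to Ablowitz and Musslimani \cite{AM}. It is integrable, and the spatial part of its Lax pair is
\[
\Phi_x+ik\sigma_3\Phi=U\Phi,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
U=\begin{pmatrix}0&q(x,t)\\-\bar q(-x,t)&0\end{pmatrix}.
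\]

The Riemann--Hilbert (RH) approach to (\ref{nnls}), (\ref{bc}) was developed by Rybalko and Shepelsky. They found the asymptotics along rays $\xi=\frac x{4t}=const\ne0$ for data close to the pure step \cite{RS1} or to a shifted step \cite{RS2}. Near the pure step, the solution decays for $\xi<0$ and tends to a constant depending on $\xi$ for $\xi>0$. These formulas break down as $\xi\to0$, because the stationary point $k=-\xi$ runs into a singularity of the spectral functions at $k=0$. Similar collisions produce the collisionless shock region for the KdV equation \cite{DVZ} and a transition region for the focusing NLS equation with a spectral singularity \cite{K}. For the NNLS equation with other boundary conditions, results near $x=0$ are given in \cite{BRS,RST}.

The closest earlier work is \cite{RS3}. Its Theorem 1 gives the asymptotics on each curve $|x|^{2-\alpha}/t=const$ with fixed $\alpha\in(0,1)$. It assumes that there is one eigenvalue, that a certain winding vanishes, and that the reflection coefficients are analytic. These curves do not reach the region $|x|\le t^{1/2+o(1)}$. For $x<0$ and $\alpha\le\frac23$ the theorem gives only an upper bound, and the remark after it predicts a different decay regime there, with a power of $\ln t$ greater than $\frac12$. We know of no later publication that settles either point.

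We improve this theorem in three ways.
\begin{enumerate}
\item The asymptotics is obtained uniformly for $0<|x|\le t^{1-\eta}$, in both cases considered in \cite{RS3}. For data near the pure step, with the eigenvalue $ik_1$, there is a kink at $x=O(1)$ and a front at $|x|\sim2\sqrt{t\ln t/\pi}$. Between the kink and the front,
\[
|q(x,t)|\sim2k_1,\qquad|q(-x,t)|\sim\frac{\ln t}{8\pi k_1t}\qquad(x>0).
\]
\item The main term for $x<0$ and the second term for $x>0$ are found for every $\alpha\in(0,1)$, with remainders that are smaller by a power of $t$. The regime does not change at $\alpha=\frac23$.
\item The winding assumption is shown to hold automatically, and analyticity is replaced by (\ref{mom}). In the nondegenerate case, any finite set of simple non-real eigenvalues is allowed, with the winding that goes with it.
\end{enumerate}

The proofs use the nonlinear steepest descent method \cite{DZ} in a $\bar\partial$ form (cf.\ \cite{MM}). In the nondegenerate case the order of the parabolic cylinder functions in the usual parametrix \cite{I} grows like $\ln t$. The stationary point therefore spreads into an interval of length about $\sqrt{\ln t/t}$, and the front is where $k=0$ leaves this interval. We treat the interval with a $g$-function \cite{DVZ} and Airy parametrices \cite{DKMVZ}. Farther out we use parabolic cylinder functions whose order depends on $k$, an idea taken from \cite{KKMST}. The eigenvalues and the singularity at $k=0$ are restored by a Darboux transformation in determinant form (cf.\ \cite{MS}), which extends the Blaschke--Potapov factor used in \cite{RS1,RS3}.

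Section \ref{IS} sets up the RH problem. Section \ref{secas} states the main results, Theorems \ref{th1} and \ref{th2}, and derives them from two propositions that are proved in Appendices A and B. Section \ref{match} compares the results with \cite{RS1,RS3}. Throughout, $c$ and $C$ are positive constants independent of $x$ and $t$, and $f\asymp g$ means $cg\le f\le Cg$. The $j$-th column of a matrix $X$ is $X^{(j)}$, and $h\parallel h'$ means that the vectors $h$ and $h'$ are proportional.

\section{Inverse scattering and the basic RH problem}\label{IS}
Put $\theta=kx+2k^2t$. Let $\Psi_je^{-i\theta\sigma_3}$, $j=1,2$, be the Jost solutions of the Lax pair, where $\Psi_1\to\left(\begin{smallmatrix}1&0\\A/(2ik)&1\end{smallmatrix}\right)$ as $x\to-\infty$ and $\Psi_2\to\left(\begin{smallmatrix}1&A/(2ik)\\0&1\end{smallmatrix}\right)$ as $x\to+\infty$. The spectral functions are defined by
\[
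\Psi_2^{-1}\Psi_1\big|_{x=t=0}=\begin{pmatrix}a_1(k)&-\overline{b(-k)}\\b(k)&a_2(k)\end{pmatrix}.
\]

\begin{proposition}[{\cite[Section 2]{RS1}}]\label{known}
\begin{enumerate}
\item The functions $a_1$ and $a_2$ are analytic in $\C^+$ and $\C^-$ respectively. They are continuous up to $\R$, except for $a_1$ at $k=0$, and $\overline{a_j(-\bar k)}=a_j(k)$.
\item $a_j=1+O(1/k)$ and $b=O(1/k)$ as $k\to\infty$, and $a_1(k)a_2(k)+b(k)\overline{b(-k)}=1$ on $\R\setminus\{0\}$.
\item As $k\to0$, $a_1=\frac{A^2a_2(0)}{4k^2}+O(1/k)$ and $b=\frac{Aa_2(0)}{2ik}+O(1)$.
\item The columns $k\Psi_1^{(1)}$, $k\Psi_2^{(2)}$ are analytic in $\C^+$, and $\Psi_1^{(2)}$, $\Psi_2^{(1)}$ are analytic in $\C^-$. All four are continuous up to $\R$, and $k\Psi_2^{(2)}=\frac A{2i}\Psi_2^{(1)}$ at $k=0$.
\end{enumerate}
\end{proposition}

The Volterra equations for $\Psi_j$ have the kernels $e^{(x-y)(U_\pm-ik\sigma_3)}$, where $U_\pm=\lim_{x\to\pm\infty}U$. The $k$-derivatives of these kernels grow polynomially in $x-y$, uniformly in $k\in\R$. By (\ref{mom}), the equations can thus be differentiated in $k$ any number of times. Hence $k^2a_1$, $a_2$ and $kb$ belong to $C^\infty(\R)$, and all derivatives of $a_1,a_2,b$ are bounded for $|k|\ge1$. This is our only use of (\ref{mom}).

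We consider the following classes of data.
\begin{description}
\item[Case G (nondegenerate):] $a_2(0)\ne0$, and all zeros of $a_1$ and $a_2$ are simple and non-real.
\item[Case I:] the special case of Case G in which $a_1$ has a single zero $ik_1$, $k_1>0$, and $a_2$ has none.
\item[Case II:] the only zero of $a_1$ is a simple zero $ik_1$, $k_1>0$; the only zero of $a_2$ is $k=0$; and $ka_1(k)$, $a_2(k)/k$ have nonzero limits as $k\to0$.
\end{description}
Cases I and II make up Assumption 1 of \cite{RS3}. By \cite[Proposition 2]{RS2}, the shifted step $q_{0A}(x-R)$, $R>0$, is in Case G unless $2AR/\pi$ is an odd integer, but it is in Case I only for $2AR<\pi$.

Let $P_j$ be the monic polynomial whose roots are the non-real zeros of $a_j$, and let $N_j=\deg P_j$. Let $\cZ$ be the set of all these zeros, and $N=N_1+N_2$. Put $P=\mathrm{diag}(P_1,kP_2)$ and
\[
\rho_1=\frac{P_1}{kP_2}\frac{b(k)}{a_1},\quad
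\rho_2=\frac{kP_2}{P_1}\frac{\overline{b(-k)}}{a_2},\quad
\tau=1+\rho_1\rho_2=\frac1{a_1a_2},\quad
\varrho=\frac{AP_2(0)}{2iP_1(0)}.
\]
The functions $\rho_j$ are smooth on $\R$. In Cases I and II, $\varrho=A/(2k_1)$. In Case G,
\begin{equation}\label{at0}
\rho_2(0)=-1/\rho_1(0)=\varrho,\qquad\tau=(k/\kappa)^2(1+O(k)),\qquad\kappa=A|a_2(0)|/2.
\end{equation}

Let $M=(\Psi_1^{(1)}/a_1,\Psi_2^{(2)})$ in $\C^+$ and $M=(\Psi_2^{(1)},\Psi_1^{(2)}/a_2)$ in $\C^-$, as in \cite{RS1,RS2}. This matrix solves the following problem.

\medskip\noindent\textbf{Basic RH problem.} Find $M$ such that $\tilde M=MP$ is analytic in $\C^\pm$, is continuous up to $\R$ from each side, and satisfies
\begin{enumerate}
\item[(i)] $\tilde M_+=\tilde M_-e^{-i\theta\sigma_3}J_0e^{i\theta\sigma_3}$ on $\R$, where $J_0=\left(\begin{smallmatrix}\tau&\rho_2\\\rho_1&1\end{smallmatrix}\right)$;
\item[(ii)] $M\to I$ as $k\to\infty$;
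\item[(iii)] $\tilde M^{(1)}(\lambda)=c_\lambda e^{2i\theta(\lambda)}\tilde M^{(2)}(\lambda)$ for $\lambda\in\cZ$;
\item[(iv)] $\tilde M^{(2)}_+(0)=\varrho\tilde M_-^{(1)}(0)$.
\end{enumerate}
Condition (iii) is the usual residue condition. It says that two Jost columns are proportional at $\lambda$, and the constants $c_\lambda\ne0$ are found from $q_0$ by setting $x=t=0$. Condition (iv) comes from Item 4 of Proposition \ref{known}. The solution is recovered by \cite{RS1}
\begin{equation}\label{rec}
q(x,t)=2i\lim_{k\to i\infty}kM_{12},\qquad\bar q(-x,t)=2i\lim_{k\to i\infty}kM_{21},
\end{equation}
so it is enough to consider $x>0$.

Solutions of (\ref{nnls}), (\ref{bc}) can blow up; the soliton $A/(1-e^{-Ax-iA^2t+i\phi})$ is an example. We therefore do not assume global existence. We take (\ref{rec}) as the definition of $q$ at every point where the basic RH problem is solvable (cf.\ \cite{RS4} for decaying data). This function coincides with the solution studied in \cite{RS1,RS2,RS3} whenever the latter exists.

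For $k<0$ let $\nu(k)=-\frac1{2\pi}\ln\tau(k)$, with the continuous branch that vanishes at $-\infty$. At infinity $\nu=O(k^{-2})$ and $\nu'=O(k^{-1})$. Put
\[
\delta(k,\xi)=\exp\Big\{i\int_{-\infty}^{-\xi}\frac{\nu(z)}{z-k}\,dz\Big\},\qquad m=\frac{N_2-N_1+1}2.
\]

\begin{proposition}\label{pnu}
In Case G the number $m$ is an integer, so $N$ is odd. Moreover,
\begin{equation}\label{nu1}
\nu(k)=\frac1\pi\ln\frac\kappa{|k|}-im+\nu_1(k),\qquad\nu_1\in C^\infty(-\infty,0],\quad\nu_1(0)=0,
\end{equation}
\begin{equation}\label{trace}
\int_0^\infty\frac{\Im\nu(-v)+m\mathbf 1_{v<1}}v\,dv=-\frac12\ln|\varrho|.
\end{equation}
In Case II, $\nu$ is smooth across $k=0$ and $\nu(0)$ is real. In particular, $\Im\nu(k)=O(k)$ in Cases I and II, so Assumption 2 of \cite{RS3} always holds.
\end{proposition}
\begin{proof}
In Case G put $\alpha_+=a_1k^2\frac{P_2}{P_1}(k+i)^{-2m-1}$ and $\alpha_-=a_2\frac{P_1}{P_2}(k-i)^{2m-1}$. These functions have no zeros in $\overline{\C^\pm}$, equal $1+O(1/k)$ at infinity, and have the same symmetry as $a_j$. Hence the branches of $\ln\alpha_\pm$ that vanish at infinity are real at $0$, and Cauchy's formula gives
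\[
\ln\alpha_\pm(0)=\mp\frac2\pi\int_0^\infty\frac{\arg\alpha_\pm(-v)}v\,dv .
\]
We have $a_1a_2=\alpha_+\alpha_-\frac{k^2+1}{k^2}\big(\frac{k+i}{k-i}\big)^{2m}$. Letting $k\to0$ gives $(-1)^{2m}=1$. Taking arguments gives
\[
2\pi\Im\nu(-v)=\arg\alpha_+(-v)+\arg\alpha_-(-v)-4m\arctan(1/v).
\]
This proves (\ref{nu1}). It also proves (\ref{trace}), because $\alpha_+(0)/\alpha_-(0)=|\varrho|^2$ and $\int_0^\infty(\arctan\frac1v-\frac\pi2\mathbf 1_{v<1})\frac{dv}v=0$. In Case II, $a_1a_2=\alpha_+\alpha_-$ with $\alpha_+=\frac{ka_1}{k-ik_1}$ and $\alpha_-=\frac{(k-ik_1)a_2}k$, and $\ln\alpha_\pm(0)$ are real for the same reason.
\end{proof}

We now separate the jump from the other conditions. Let $\hat Y(k)$ be a matrix function with $\hat Y(\infty)=I$. We call $M^R$ a \emph{regular solution with profile $\hat Y$} if it is analytic in $\C^\pm$, is continuous and invertible up to $\R$, satisfies (i), and $P\hat Y^{-1}M^RP^{-1}\to I$ as $k\to\infty$. For such $M^R$ put
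\[
h_\lambda=M^R(\lambda)\binom1{-c_\lambda e^{2i\theta(\lambda)}}\quad(\lambda\in\cZ),\qquad h_0=M_+^{R(2)}(0)-\varrho M_-^{R(1)}(0).
\]

\begin{proposition}\label{red}
The solutions of the basic RH problem are exactly the matrices $M=RM^RP^{-1}$, where $R(k)$ is a matrix polynomial such that
\begin{equation}\label{lin}
R\hat YP^{-1}\to I\quad(k\to\infty),\qquad R(\lambda)h_\lambda=0\quad(\lambda\in\cZ\cup\{0\}).
\end{equation}
If (\ref{lin}) is solvable, then the homogeneous system, with $0$ in place of $I$, has only the zero solution.
\end{proposition}
\begin{proof}
If $M$ is a solution, then $R=\tilde M(M^R)^{-1}$ is entire and grows polynomially. Conditions (ii)--(iv) are equivalent to (\ref{lin}). The vectors $h_\lambda$ are nonzero; for $h_0$ this holds because $\det(M_-^{R(1)},M_+^{R(2)})=\det M^R_-$. If $R$ solves (\ref{lin}), then $\det R$ has degree $N+1$. So its zeros are the points of $\cZ\cup\{0\}$, they are simple, and $\ker R(\lambda)=\C h_\lambda$. If $R'$ solves the homogeneous system, then $R'R^{-1}$ is entire and vanishes at infinity, whence $R'=0$.
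\end{proof}

\section{Asymptotics in the transition zone}\label{secas}
Fix $\eta\in(0,\frac12)$ and put $\xi=\frac x{4t}$. We begin with Case G, for $0<x\le t^{1-\eta}$ and large $t$. Define $d>0$, $n$ and the slow variable $u_0$ by
\begin{equation}\label{d}
2\pi td^2=\ln\frac\kappa{\xi+d},\qquad n=2td^2,\qquad u_0=\frac\xi d .
\end{equation}
The first equation has exactly one positive root, and $n\asymp\ln t$. If $x=O(\sqrt{t\ln t})$, then $d^2\sim\frac{\ln t}{4\pi t}$. The \emph{front} is the curve $u_0=1$; on it $x\sim2\sqrt{t\ln t/\pi}$.

For $u\in\C\setminus(-\infty,1]$ write $u=\cosh s$, with $\Re s>0$ and $|\Im s|<\pi$, and put
\begin{equation}\label{phipsi}
\phi=n(\sinh s\cosh s-s),\quad\zeta=\Big(\frac{3\phi}2\Big)^{2/3},\quad
\psi=\frac{\sinh s}\pi\int_0^\infty\ln\frac{\cosh p+u_0}{1+u_0}\,\frac{dp}{\cosh p+u},
\end{equation}
with $\zeta>0$ for $u>1$. For a solution $\cA$ of $\cA''+\zeta\cA=0$ and odd $j$, let
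\begin{equation}\label{Fj}
F_j[\cA](u)=\cos\Big(\psi+\frac{ijs}2\Big)\cA(\zeta)+\zeta^{-1/2}\sin\Big(\psi+\frac{ijs}2\Big)\cA'(\zeta).
\end{equation}
The functions $s$, $\psi$ and $\zeta^{1/2}$ change sign across $(-1,1)$, so $F_j[\cA]$ is analytic in $\C\setminus(-\infty,-1]$. We write $\cA_0(\zeta)=\Ai(-\zeta)$ and $F_j=F_j[\cA_0](u_0)$. Finally, put
\begin{equation}\label{Om}
\begin{gathered}
\Omega=\frac{x^2}{8t}-\frac n2-\int_0^\infty\nu(-\xi-d\cosh p)\,dp,\qquad
\Theta=\varrho\Big(\frac2d\Big)^{2m}e^{2i\Omega},\\
K_\lambda=c_\lambda\lambda^{2m}\delta^{-2}(\lambda,0)\,e^{2i\theta(\lambda)},\qquad z_\lambda=2\lambda/d\qquad(\lambda\in\cZ).
\end{gathered}
\end{equation}

\begin{proposition}\label{pF}
We have $|\Theta|=1+O((\xi+d)\ln t)$. For every fixed odd $j$ and $c>0$:
\begin{enumerate}
\item[(a)] $F_{j+2}+F_{j-2}=2u_0F_j$, \ $F_{-j}=\overline{F_j}\ne0$, \ and $|F_j|\asymp(1+u_0)^{(|j|-1)/2}|F_1|$;
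\item[(b)] if $u_0\le1-c$, then $F_{j+2}/F_j=e^{i\arccos u_0}(1+O(1/n))$;
\item[(c)] if $u_0\ge1+c$, then $F_j=\pi^{-1/2}\zeta^{-1/4}\cos(\phi+\psi-\frac\pi4+\frac{ijs}2)\big|_{u=u_0}(1+O(1/n))$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $-\Im\Omega=\int_d^\infty\Im\nu(-\xi-v)(v^2-d^2)^{-1/2}dv$. Since $|\Im\nu'(-v)|\le C/(1+v)$, this integral differs by $O((\xi+d)\ln t)$ from the sum of $-m\ln(2/d)$ and the integral (\ref{trace}). This proves the first claim.

Items (b) and (c) follow from the asymptotics of $\Ai$ \cite[\S9.7]{DLMF}. In (b) one finds $F_j=\Ai(-\zeta)e^{-i\psi+js/2}(1+O(1/n))$ with $s=i\arccos u_0$. In (c) the modulus of the cosine is at least $\sinh(|j|s/2)$, so the error is a relative one.

The recurrence in (a) is immediate. Next, $F_j=X_1\cosh\frac{js}2+iX_2\frac{\sinh(js/2)}{\sinh s}$, where
\[
X_1=\cA_0\cos\psi+\zeta^{-1/2}\cA_0'\sin\psi,\qquad X_2=\sinh s\,(\zeta^{-1/2}\cA_0'\cos\psi-\cA_0\sin\psi).
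\]
At $u_0$ the numbers $s,\psi,\zeta^{1/2}$ are all real or all imaginary, so $X_1$ and $X_2$ are real. They do not both vanish, because $\zeta^{-1/2}\sinh s\ne0$ and $\cA_0,\cA_0'$ have no common zero. If $u_0\ge1-c$ with $c$ small, the moduli of the coefficients of $X_1$ and $X_2$ are comparable with $(1+u_0)^{(|j|-1)/2}$ times their values for $j=1$. This gives (a) for such $u_0$. For $u_0\le1-c$, use (b).
\end{proof}

\begin{theorem}\label{th1}
Assume Case G. For $S\subset\cZ$ put
\[
W_S=i^{|S|^2}\prod_{\lambda\in S}\Theta K_\lambda\prod_{\lambda\in S,\ \lambda'\in\cZ\setminus S}\frac{z_\lambda z_{\lambda'}}{z_{\lambda'}-z_\lambda},\qquad
\Pi_S=\prod_{\lambda\in\cZ\setminus S}z_\lambda\prod_{\lambda\in S}z_\lambda^{-1}.
\]
For all large $t$ and $0<x\le t^{1-\eta}$ there are numbers
\begin{equation}\label{tau}
\cT_l=\sum_{S\subset\cZ}W_S\,\Pi_S^{\,l}\,F_{2|S|-N+2l}\Big(1+O\Big(\frac1{\ln t}\Big)\Big),\qquad l=-1,0,1,
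\end{equation}
such that the basic RH problem is solvable if and only if $\cT_0\ne0$, and in that case
\begin{equation}\label{main}
q(x,t)=-d\,\Theta\,\frac{\cT_1}{\cT_0},\qquad\bar q(-x,t)=\frac d\Theta\,\frac{\cT_{-1}}{\cT_0}.
\end{equation}
Each term of (\ref{tau}) has its own error factor, and all errors are uniform in $x$.
\end{theorem}

In Case I each sum has two terms, and Proposition \ref{pF}(a) gives the following. Here $K=K_{ik_1}$, so $|K|\asymp e^{-2k_1x}$.

\begin{cor}\label{cor1}
Assume Case I. Put $e^{i\vartheta}=F_1/\overline{F_1}$ and $H_0=-i\Theta e^{i\vartheta}$, so that $|H_0|\to1$. Uniformly for $0<x\le t^{1-\eta}$,
\begin{align*}
q(x,t)&=\frac{2k_1H_0}{1-KH_0+O(1/\ln t)},\\
\bar q(-x,t)&=\frac{\frac{d^2}{2ik_1\Theta}(2u_0-e^{i\vartheta})(1+O(1/\ln t))-2k_1K(1+O(1/\ln t))}{1-KH_0+O(1/\ln t)}.
\end{align*}
For $C\ln t\le x\le t^{1-\eta}$ with $C$ large, $|q(x,t)|\to2k_1$ and $|q(-x,t)|\asymp d(d+\xi)$.
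\end{cor}

For a general spectrum, let $S_*=\{\lambda\in\cZ:(\Re\lambda+\xi)\Im\lambda<0\}$. For large $t$ this set consists of the imaginary zeros of $a_2$ and of one zero from each pair $\lambda,-\bar\lambda$ off the imaginary axis. Hence $j_0=2|S_*|-N$ is the number of imaginary zeros of $a_2$ minus that of $a_1$. Since $|K_\lambda|\asymp e^{-8t(\Re\lambda+\xi)\Im\lambda}$, every other term in (\ref{tau}) is $O(t^Ce^{-cx})$ relative to the term with $S=S_*$. This proves the next statement.

\begin{cor}\label{cor2}
Assume Case G. If $C$ and $t$ are large and $C\ln t\le x\le t^{1-\eta}$, then the basic RH problem is solvable and
\[
q(x,t)=-d\Theta\Pi_{S_*}\frac{F_{j_0+2}}{F_{j_0}}\Big(1+O\Big(\frac1{\ln t}\Big)\Big),\quad
\bar q(-x,t)=\frac d{\Theta\Pi_{S_*}}\frac{F_{j_0-2}}{F_{j_0}}\Big(1+O\Big(\frac1{\ln t}\Big)\Big).
\]
If in addition $u_0\le1-c$, then $|q(\pm x,t)|\asymp(\ln t/t)^{(1\pm j_0)/2}$ and, whatever the data,
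\[
q(x,t)\bar q(-x,t)\sim-\frac{\ln t}{4\pi t}.
\]
\end{cor}

The second theorem concerns Cases I and II, where $m=0$ and $K=K_{ik_1}$ is again given by (\ref{Om}). Let $\omega=e^{i\pi/4}$, $r=t^{-1/2}\ln t$ and $\Lambda=t^{|\Im\nu(-\xi)|}$. By Proposition \ref{pnu}, $\Lambda$ is bounded for $x\le t/\ln t$. Define the functions of $k$
\begin{equation}\label{beta}
\beta_1=\frac{\omega\rho_2\Gamma(1+i\nu)e^{\pi\nu/2}}{\sqrt{2\pi}},\qquad
\beta_2=\frac{i\omega\rho_1\Gamma(1-i\nu)e^{\pi\nu/2}}{\sqrt{2\pi}}.
\end{equation}
For $\xi'>0$, and in Case II also for $\xi'=0$, put
\[
\Delta_{\xi'}=e^{ix^2/(8t)}(8t)^{-i\nu(-\xi')/2}\exp\Big\{-i\int_0^\infty\frac{\nu(-\xi'-v)-\nu(-\xi')\mathbf 1_{v<1}}v\,dv\Big\}.
\]
Then $\Delta_\xi^{\pm2}=O(\Lambda)$. We denote the parabolic cylinder function by $D_a$.

\begin{theorem}\label{th2}
(a) Assume Case I or II. For large $t$ and all $x\ge\sqrt t\ln^3t$ such that $|\Im\nu(-\xi)|\le\frac12-\eta$, the basic RH problem is solvable. Uniformly in such $x$,
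\begin{align}
q(x,t)&=A\delta^2(0,\xi)+q_1+\frac{A^2\delta^4(0,\xi)}{4\xi^2}\,q_2+O\Big(\Lambda^2\Big(\frac t{x^2}+\frac1t\Big)\ln^3t\Big),\label{out+}\\
\bar q(-x,t)&=q_2+O\big(\Lambda^2t^{-1}\ln^3t\big),\label{out-}
\end{align}
where
\[
q_1=\frac{2i(\xi+ik_1)}\xi\,\frac{\beta_1(-\xi)\Delta_\xi^2}{\sqrt{8t}},\qquad
q_2=\frac{2i\xi}{\xi+ik_1}\,\frac{\beta_2(-\xi)\Delta_\xi^{-2}}{\sqrt{8t}}.
\]

(b) Assume Case II. Put $y=x/\sqrt{2t}$ and $\epsilon_1=(r+\xi)\ln t$. With $\nu,\beta_1,\beta_2$ evaluated at $k=0$, let $\mu=\beta_2\Delta_0^{-2}/\sqrt{8t}$ and
\[
H_1=\Delta_0^2\big(\varrho D_{i\nu}(\omega y)-\bar\omega\beta_1D_{-i\nu-1}(\bar\omega y)\big),\qquad
H_2=D_{-i\nu}(\bar\omega y)-\omega\varrho\beta_2D_{i\nu-1}(\omega y).
\]
Then $|H_1|+|H_2|\asymp1$. For large $t$, uniformly in $0<x\le t^{1-\eta}$, there is a number $\mathcal D=H_2-KH_1+O(\epsilon_1)$ such that the basic RH problem is solvable if and only if $\mathcal D\ne0$, and in that case
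\begin{align*}
\mathcal D\,q(x,t)&=2k_1H_1+O(\epsilon_1),\\
\mathcal D\,\bar q(-x,t)&=-2k_1K\big(H_2+O(\epsilon_1)\big)+\frac{2\mu}{k_1}(\xi H_2+\mu H_1)+O\big(\epsilon_1r(r+\xi)\big).
\end{align*}
\end{theorem}

\begin{remark}
In Cases I and II the two theorems together cover $0<|x|\le ct$ for some $c>0$. They cover all $x\ne0$ if $\sup|\Im\nu|<\frac12$, for instance for the pure step. For bounded $x$, Corollary \ref{cor1} has the shape of the soliton, with $2k_1$ in place of $A$. As for the soliton, the denominators can be small, and this is why the errors are kept inside them.
\end{remark}

\begin{remark}
We do not treat multiple zeros of $a_j$, zeros on $\R\setminus\{0\}$, or data with $a_2(0)=0$ outside Case II. The error bounds are not claimed to be optimal.
\end{remark}

The analytic input for both theorems is contained in the next two propositions. Let $\cS_\epsilon$ denote the class of functions on $|u|\ge3$ that have, for every $J$, an expansion $\sum_{j=0}^{J-1}f_ju^{-j}+O(\epsilon|u|^{-J})$ with $f_j=O(\epsilon)$, uniformly in $x$ and $t$. Fix a small $c_0>0$ such that $|\Im\lambda|>c_0$ for all $\lambda\in\cZ$. The matrix
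\[
\cN(u)=\frac1{\sqrt{2\sinh s}}\begin{pmatrix}e^{s/2}&ie^{-s/2}\\-ie^{-s/2}&e^{s/2}\end{pmatrix}
\]
is analytic off $[-1,1]$, has determinant $1$, and tends to $I$ at infinity. Put $\varphi_*=\phi+\psi+ims$ and $B=\varrho^{1/2}e^{i\Omega}$.

\begin{proposition}\label{pAiry}
In the setting of Theorem \ref{th1}, put $u=(k+\xi)/d$. There is a regular solution with profile $\hat Y=B^{\sigma_3}E\cN B^{-\sigma_3}$, where $u(E-I)\in\cS_{1/n}$. For $|\Im k|\ge c_0$ it equals $\hat YT^{\sigma_3}$, where $T$ is a scalar function with $T(\infty)=1$ and $T(\lambda)=\delta(\lambda,0)(1+O(1/n))$, $\lambda\in\cZ$. Moreover,
\begin{equation}\label{h0A}
B^{-\sigma_3}h_0\parallel
\begin{cases}
(I+O(1/n))\,(iF_{2m+1},\,F_{2m-1})^{\top},&u_0<3,\\
E\cN\,\big(-e^{-i\varphi_*},\,e^{i\varphi_*}(1+O(1/n))\big)^{\top}\big|_{u=u_0},&u_0\ge3.
\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
The construction is carried out in Appendix A.
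\end{proof}

\begin{proposition}\label{pPC}
In the setting of either part of Theorem \ref{th2}, put $u=(k+\xi)/r$, $w=\sqrt{8t}(k+\xi)$ and $\epsilon=r\ln t/\ell$. Here $\ell=\min(1,\xi)$ in Case I and $\ell=1$ in Case II. There is a regular solution with profile $\hat Y=\Delta_\xi^{\sigma_3}EZ\Delta_\xi^{-\sigma_3}$, where $u(E-I)\in\cS_\epsilon$ and, for $|u|\ge2$,
\begin{equation}\label{Z}
Z=\begin{pmatrix}1+O(u^{-2})&\beta_1(-\xi)/w+O(u^{-3})\\\beta_2(-\xi)/w+O(u^{-3})&1+O(u^{-2})\end{pmatrix},\qquad\beta_j(-\xi)=O(\ln t).
\end{equation}
For $|\Im k|\ge c_0$ it equals $\hat Y\delta(k,\xi)^{\sigma_3}$. If $\xi\ge3r$, then $h_0\parallel\hat Y|_{k=0}\,(-\varrho\delta^2(0,\xi),1)^\top$. In part (b), $h_0\parallel(-H_1,H_2)^\top+O(\epsilon_1)$ and $|H_1|+|H_2|\asymp1$.
\end{proposition}
\begin{proof}
The construction is carried out in Appendix B.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
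We solve (\ref{lin}) in a basis of polynomial rows chosen so that the leading terms do not cancel.

\emph{Step 1: the basis.} For $a\in\mathbb Z$ consider the rows
\[
y_a^0=(1-e^{-2s})^{-1/2}\big(e^{(a-1)s},\ ie^{-as}\big).
\]
Then $y_1^0=(1,0)\cN$, $y_0^0=(0,i)\cN$, and $y^0_{a+1}+y^0_{a-1}=2uy^0_a$. Put $\mathsf p_1=(1,0)$ and $\mathsf p_0=(0,i)$. We claim that there are constants $\gamma_a=2+O(1/n)$ and $\gamma'_a=O(1/n)$ such that the polynomial rows defined by
\begin{equation}\label{recur}
\mathsf p_{a+1}+\mathsf p_{a-1}=(\gamma_au+\gamma_a')\mathsf p_a
\end{equation}
satisfy
\begin{equation}\label{ya}
y_a:=\mathsf p_aE\cN=y_a^0\,\mathrm{diag}(1+f_a,1+g_a),\qquad f_a,g_a\in\cS_{1/n}.
\end{equation}
For $a=0,1$ this holds because $u(E-I)\in\cS_{1/n}$. Suppose that it holds for $a-1$ and $a\ge1$. Then (\ref{recur}) gives
\begin{align*}
1+f_{a+1}&=(\gamma_au+\gamma_a')e^{-s}(1+f_a)-e^{-2s}(1+f_{a-1}),\\
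e^{-2s}g_{a+1}&=(\gamma_au+\gamma_a')e^{-s}(1+g_a)-(1+g_{a-1})-e^{-2s}.
\end{align*}
Recall that $2ue^{-s}=1+e^{-2s}$. There is a unique choice of $\gamma_a=2+O(1/n)$ and $\gamma_a'=O(1/n)$ for which the coefficients of $u^0$ and $u^{-1}$ in the second right-hand side vanish. With this choice, $f_{a+1},g_{a+1}\in\cS_{1/n}$. For decreasing $a$ the argument is the same, with the two components exchanged.

By (\ref{ya}), as $u\to\infty$,
\begin{equation}\label{lead}
y_a\sim\big((2u)^{a-1}(1+O(1/n)),\ i(2u)^{-a}(1+O(1/n))\big).
\end{equation}
By (\ref{recur}), the rows $\mathsf p_a$ with $-J\le a\le J+1$ form a basis of the polynomial rows of degree at most $J$. Only a fixed finite set of indices is used below.

\emph{Step 2: the linear system.} Expand the rows of $RB^{\sigma_3}$ in the basis $\mathsf p_a$. The rows of $R\hat Y$ are then the same combinations of $y_aB^{-\sigma_3}$. By (\ref{lead}), the normalization in (\ref{lin}) means the following. The first row involves $-N_2\le a\le N_1+1$, and its last coefficient is $B(d/2)^{N_1}(1+O(1/n))$. The second row involves $-N_2-1\le a\le N_1$, and its first coefficient is $-iB^{-1}(d/2)^{N_2+1}(1+O(1/n))$.

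Each row must satisfy $N+1$ equations, whose coefficients are $\mathsf p_aB^{-\sigma_3}h_\lambda$, evaluated at $k=\lambda\in\cZ\cup\{0\}$. Put $a'=a+m$. Up to a nonzero factor independent of $a$, the coefficient for $\lambda=0$ is
\begin{equation}\label{col0}
F_{2a'-1}(1+O(1/n)).
\end{equation}
For $u_0<3$ this follows from (\ref{h0A}), (\ref{recur}) and Proposition \ref{pF}(a). For $u_0\ge3$, put $j=2a'-1$. Then (\ref{h0A}) and (\ref{ya}) give $ie^{i(\phi+\psi)-js/2}-e^{-i(\phi+\psi)+js/2}$, with a factor $1+O(1/n)$ in each term. The moduli of the two terms differ by a factor of at least $e^s>5$, so (\ref{col0}) follows from Proposition \ref{pF}(c).

At $k=\lambda\in\cZ$ we have $e^s=z_\lambda(1+O(\xi+d))$. Also $B^2z_\lambda^{2m}=\Theta\lambda^{2m}$. So by (\ref{ya}), up to a nonzero factor independent of $a$, the coefficient for $\lambda$ is
\begin{equation}\label{coll}
z_\lambda^{a'}(1+O(1/n))-i\Theta K_\lambda z_\lambda^{1-a'}(1+O(1/n)).
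\end{equation}

Order $\cZ$ in any way. Let $\cT_l'$ be the determinant with first column (\ref{col0}), further columns (\ref{coll}), and rows $a'=l+\frac{1-N}2,\dots,l+\frac{1+N}2$. The determinant of the homogeneous system is $\cT_0'$. By Proposition \ref{red}, the RH problem is solvable exactly when $\cT'_0\ne0$.

Now apply Cramer's rule, remembering that $N$ is odd. In the first row, the ratio of the first coefficient to the last is $\cT_1'/\cT_0'$. In the second row, the ratio of the last coefficient to the first is $\cT'_{-1}/\cT_0'$. Then (\ref{rec}) and (\ref{lead}) give
\begin{align*}
q(x,t)&=-2B^2(d/2)^{1-2m}(1+O(1/n))\,\cT_1'/\cT_0',\\
\bar q(-x,t)&=2B^{-2}(d/2)^{1+2m}(1+O(1/n))\,\cT_{-1}'/\cT_0'.
\end{align*}
The prefactors equal $-d\Theta$ and $d/\Theta$.

\emph{Step 3: the determinants.} By linearity in the columns, $\cT_l'$ is a sum over $S\subset\cZ$. In the summand for $S$, the second term of (\ref{coll}) is kept for $\lambda\in S$ and the first term for $\lambda\notin S$.

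We have $|z_\lambda|\asymp1/d$ and $|F_{j\pm2}/F_j|\le C(1+u_0)$. Consider the Leibniz expansion of the summand. Its largest terms are those that assign the $|S|$ lowest values of $a'$ to $S$, the next value to the column (\ref{col0}), and the remaining values to $\cZ\setminus S$. These terms have comparable moduli. Every other term is smaller by a factor $O(d(1+u_0))=O(\xi+d)$.

Without the error factors, the largest terms add up to $F_{2|S|-N+2l}$ times a monomial times two Vandermonde determinants, one in $z_\lambda^{-1}$, $\lambda\in S$, and one in $z_\lambda$, $\lambda\notin S$. The points of $\cZ$ are fixed and distinct, so this sum is comparable with each of its terms. The summand therefore equals this sum times $1+O(1/n)$. By the Vandermonde formula, the sum is
\[
V\,W_S\Pi_S^{\,l}F_{2|S|-N+2l},\qquad V=\prod_{\lambda\in\cZ}z_\lambda^{(3-N)/2}\prod_{\lambda<\lambda'}(z_{\lambda'}-z_\lambda).
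\]
Since $V$ is nonzero and does not depend on $S$ or $l$, we obtain (\ref{tau}) and (\ref{main}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Here $P=\mathrm{diag}(k-ik_1,k)$. System (\ref{lin}) says that $R=(k-ik_1)I+ik_1Q$, where $Qh_{ik_1}=0$ and $Qh_0=h_0$. It is solvable exactly when these two vectors are independent. Write $h_{ik_1}\parallel(1,G)^\top$ and $h_0\parallel(-H,1)^\top$, allowing $H=\infty$. Let $\mu_{ij}$ be the entries of $\lim_{k\to\infty}k(\hat Y-I)$. As in \cite{RS1,RS3}, (\ref{rec}) becomes
\begin{equation}\label{GH}
q(x,t)=\frac{2k_1H}{1+GH}+2i\mu_{12},\qquad\bar q(-x,t)=\frac{2k_1G}{1+GH}+2i\mu_{21}.
\end{equation}
By Proposition \ref{pPC},
\begin{equation}\label{mu}
\mu_{12}=\frac{\beta_1(-\xi)\Delta_\xi^2}{\sqrt{8t}}+O(\Lambda\epsilon r),\qquad
\mu_{21}=\frac{\beta_2(-\xi)\Delta_\xi^{-2}}{\sqrt{8t}}+O(\Lambda\epsilon r),
\end{equation}
and both are $O(\Lambda r)$. At $k=ik_1$ we have $1/u=O(r)$, $E=I+E_1/u+O(\epsilon r^2)$ with $E_1=O(\epsilon)$, and $Z_{21}/Z_{11}=\beta_2/w+O(r^3)$. Since $r\le\epsilon$, it follows that
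\begin{equation}\label{G}
G=\frac{\mu_{21}}{\xi+ik_1}+O(\Lambda\epsilon r^2)-\tilde K(1+O(\Lambda r)),\qquad\tilde K=K\frac{\delta^2(ik_1,0)}{\delta^2(ik_1,\xi)}=O(e^{-2k_1x}).
\end{equation}
Note that (\ref{G}) contains the exact coefficient $\mu_{21}$. The two leading terms in the second formula of (\ref{GH}) nearly cancel, and this lets us combine them before using (\ref{mu}).

(a) Now $\tilde K$ is smaller than any power of $1/t$. Put $\ell_0=\min(1,\xi)\le\ell$ and $\epsilon_2=\Lambda^2\ln^3t/(\ell_0^2t)$. If $\xi\le1/\ln t$, then $\Lambda=O(1)$; otherwise $\Lambda^2\le t^{1-2\eta}$. In both cases $\epsilon_2\to0$. The number $H_*=\varrho\delta^2(0,\xi)$ is bounded by Proposition \ref{pnu}. By Proposition \ref{pPC},
\[
H=H_*-\frac{\mu_{12}}\xi+H_*^2\frac{\mu_{21}}\xi+O(\epsilon_2).
\]
In particular $GH\to0$, so the problem is solvable. Substitution in (\ref{GH}) gives
\begin{align*}
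q(x,t)&=2k_1H_*+\frac{2i(\xi+ik_1)}\xi\mu_{12}+\frac{2ik_1^2H_*^2}{\xi(\xi+ik_1)}\mu_{21}+O(\epsilon_2),\\
\bar q(-x,t)&=\frac{2i\xi}{\xi+ik_1}\mu_{21}+O(\Lambda^2r^2).
\end{align*}
We have $\epsilon r\le\ln^3t/(\ell_0t)$ and $|\xi/(\xi+ik_1)|\asymp\ell_0$. So (\ref{mu}) yields (\ref{out+}) and (\ref{out-}).

(b) Here $\Lambda=O(1)$ and $\epsilon\le\epsilon_1$. Also $\tilde K=K(1+O(\xi))$ and $\Delta_\xi=\Delta_0(1+O(\xi\ln t))$, so $\mu_{21}=\mu+O(\epsilon_1r)$. Write $H=H_1'/H_2'$ with $H_j'=H_j+O(\epsilon_1)$, and put $\mathcal D=H_2'+GH_1'$. By (\ref{GH}) and (\ref{G}), $\mathcal Dq(x,t)=2k_1H_1'+O(r)$ and
\[
\mathcal D\,\bar q(-x,t)=-2k_1\tilde K\big(H_2'+O(r)\big)+\frac{2i\mu_{21}}{\xi+ik_1}(\xi H_2'+\mu_{21}H_1')+O(\epsilon r^2).
\]
These relations imply the stated formulas.
\end{proof}

\section{Matching with the asymptotics in curved wedges and along rays}\label{match}
Consider a curve $x^{2-\alpha}/t=const$ with $0<\alpha<1$. On it $\xi\asymp t^{\frac{\alpha-1}{2-\alpha}}$ and $\Lambda\to1$, so Theorem \ref{th2}(a) applies. In Case I, (\ref{at0}) and Stirling's formula give $|\beta_2(-\xi)|\sim\varrho^{-1}\sqrt{\ln(1/\xi)/\pi}$, and (\ref{trace}) gives $|\Delta_\xi|^2\to1/\varrho$. Hence
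\begin{equation}\label{wedge}
|q(-x,t)|\sim\frac\xi{k_1}\sqrt{\frac{\ln(1/\xi)}{2\pi t}}\asymp t^{\frac{4-3\alpha}{2\alpha-4}}\sqrt{\ln t}\qquad\text{for every }\alpha\in(0,1).
\end{equation}
In Case II with $b(0)\ne0$, the order is the same without the factor $\sqrt{\ln t}$. These are the rates found in \cite{RS3} for $\alpha>\frac23$. For $\alpha\le\frac23$ they replace the bound $O(t^{\frac1{\alpha-2}}\ln t)$ given there, and they rule out the higher power of $\ln t$ that was predicted. The decay law does change, but only at the scale $x\asymp\sqrt{t\ln t}$ in Case I and $x\asymp\sqrt t$ in Case II.

For $x>0$ in Case I, the two correction terms in (\ref{out+}) have order $t^{\frac\alpha{2\alpha-4}}\sqrt{\ln t}$, and the remainder is $O(t^{\frac\alpha{\alpha-2}}\ln^3t)$. This holds for all $\alpha$. In \cite{RS3} these terms are found for $\alpha<\frac23$, with a remainder that is smaller than they are by a factor $1/\ln t$. We have left the main term $A\delta^2(0,\xi)$ unexpanded. Its modulus tends to $2k_1$, and its phase is $-\frac1\pi\ln^2\xi+O(\ln\xi)$. This agrees with the small-$\xi$ formula for $\delta(0,\xi)$ in \cite{RS3}. The $\ln^2t$ term of the expanded phase $\Psi_I$ in the preprint version of \cite{RS3} has the opposite sign; we do not use that expansion.

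For fixed $\xi>0$, (\ref{out+}) and (\ref{out-}) give the modulated constant $A\delta^2(0,\xi)$ and the waves of order $t^{-1/2\pm\Im\nu(-\xi)}$ of \cite{RS1}. Thus one formula serves both the wedges and the rays.

Finally, we compare our two theorems in Case I on a curve as above. By Proposition \ref{pF}(c), $H_0=\Theta e^{-2i(\phi+\psi)}|_{u=u_0}+o(1)$. By (\ref{phi*}) and (\ref{Tdelta}) below, this equals $\varrho\delta^2(0,\xi)+o(1)$. So Corollary \ref{cor1} gives $q(x,t)=A\delta^2(0,\xi)+o(1)$ and $|q(-x,t)|\sim\xi d/k_1$, in agreement with (\ref{out+}) and (\ref{wedge}).

\section*{Appendix A}
We first collect the tools used in both appendices. In this preliminary part $u=(k+\xi)/r_*$, where $r_*=d$ or $r_*=r$. A function is called \emph{negligible} if it is $O(t^{-j}(1+|k+\xi|)^{-j})$ for every $j$.

\begin{lemma}\label{dbar}
Let $\Phi$ be $C^1$ in $\C^\pm$, continuous and invertible up to $\R$, and let $\Phi_+=\Phi_-J_0$. Suppose that $W=-(\partial_{\bar u}\Phi)\Phi^{-1}$ is $O(\epsilon(1+|u|)^{-j})$ for every $j$, where $\epsilon\to0$ as $t\to\infty$. Then for large $t$ there is a continuous function $E=I+O(\epsilon)$ on $\C$ such that $E\Phi$ is analytic in $\C^\pm$ and $u(E-I)\in\cS_\epsilon$.
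\end{lemma}
\begin{proof}
Solve $E(u)=I+\frac1\pi\iint\frac{E(v)W(v)}{u-v}\,d^2v$ by a Neumann series in the space of bounded continuous functions. Then $\partial_{\bar u}(E\Phi)=0$ off $\R$. The expansion of $E$ follows from the identity $\frac1{u-v}=\sum_{j<J}\frac{v^j}{u^{j+1}}+\frac{v^J}{u^J(u-v)}$.
\end{proof}

We build $\Phi$ as $\sum\eta_a\Phi_a$. Here $\eta_a(u)$ is a fixed smooth partition of unity subordinate to a finite cover with bounded overlaps, and each $\Phi_a$ has exactly the jump $J_0$. If $\Phi_a\Phi_b^{-1}=I+O(\epsilon)$ on the overlaps, then $\Phi$ is invertible and
\begin{equation}\label{glue}
-W=\sum_a(\partial_{\bar u}\eta_a)(\Phi_a\Phi^{-1}-I)+\sum_a\eta_a(\partial_{\bar u}\Phi_a)\Phi_a^{-1}\,(\Phi_a\Phi^{-1}).
\end{equation}
So it suffices to check this matching, and the hypothesis on $W$ for each $\Phi_a$ separately.

\emph{Extensions.} The functions $(k+i)^{2m}\rho_1$ and $(k+i)^{-2m}\rho_2$ are $O(1/k)$ on $\R$ and have bounded derivatives. By Borel's construction, we extend them to the strip $|\Im k|\le c_0$ so that their derivatives stay bounded and their $\bar\partial$-derivatives are $O(|\Im k|^j)$ for every $j$. This extends $\rho_1,\rho_2$ and $\tau=1+\rho_1\rho_2$. Formula (\ref{at0}) remains valid for complex $k$. For small $c_0$ we have $|\tau|\asymp\min(1,|k|^2)$ in Case G and $|\tau|\asymp1$ in Case II.

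\emph{Lenses.} Let $\chi_0\in C_c^\infty(-c_0,c_0)$ equal $1$ near $0$, and put $\chi=\chi_0(\Im k)\,\chi_0\big(\Im k/\Re(k+\xi)\big)$. In the first, second, third and fourth quadrants of the $u$-plane, let $L$ equal
\[
\begin{pmatrix}1&0\\\chi\rho_1&1\end{pmatrix},\quad
\begin{pmatrix}1&\chi\rho_2/\tau\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\-\chi\rho_1/\tau&1\end{pmatrix},\quad
\begin{pmatrix}1&-\chi\rho_2\\0&1\end{pmatrix}
\]
respectively. Let $T$ be analytic in $|u|>2$ off the negative $u$-axis, with $T_+=\tau T_-$ on that axis, $T(\infty)=1$ and $|T^{\pm1}|\le t^C$. Then $X=(Te^{-i\theta})^{\sigma_3}L$ has the jump $J_0$ for $|u|>2$, and $PXe^{i\theta\sigma_3}P^{-1}\to I$ as $k\to\infty$.

The only nonzero entry of $(\partial_{\bar u}X)X^{-1}$ contains a factor $e^{\pm2i\theta}$ of modulus $e^{-8t|\Re(k+\xi)\Im k|}$. The part in which the derivative falls on $\rho_j$ or $\tau$ is negligible. Indeed, $|\Im k|^je^{-8t|\Re(k+\xi)\Im k|}\le C_j(t|k+\xi|)^{-j}$ on the support of $\chi$, and $|k+\xi|\ge t^{-1/2}$. The part in which the derivative falls on $\chi$ is
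\begin{equation}\label{cut}
O\big(t^Ce^{-ct|k+\xi|\min(1,|k+\xi|)}\big).
\end{equation}

\emph{Local solutions.} Let four vector functions satisfy
\begin{equation}\label{four}
f_2=f_4+\rho_1f_1,\qquad f_3=f_1-\rho_2f_4,\qquad\det(f_4,f_1)=1.
\end{equation}
Let $[f]$ equal $(f_2,f_1)$ in $\C^+$ and $(f_4,f_3)$ in $\C^-$. This matrix has determinant $1$ and the jump $J_0$. If $L_1$ denotes $L$ with $\chi$ replaced by $1$, then
\begin{equation}\label{fL}
[f]L_1^{-1}=(f_4,f_1),\quad(f_2,f_3/\tau),\quad(f_2/\tau,f_3),\quad(f_4,f_1)
\end{equation}
in the four quadrants.

\emph{A bound for $\delta$.} The function $\Im\nu$ is Lipschitz and integrable. Let $|k+\xi|\ge t^{-1/2}$, and in Case G let also $\xi\ge t^{-1/2}$. Then
\begin{equation}\label{dbound}
\big|\ln|\delta(k,\xi)|\big|\le\pi\sup_{z\le-\xi}|\Re\nu(z)|+\Big|\int_{-\infty}^{-\xi}\frac{\Im\nu(z)}{z-k}\,dz\Big|\le C\ln t.
\end{equation}

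\medskip\noindent\textit{Proof of Proposition \ref{pAiry}.}
Now $u=(k+\xi)/d$, so $k=0$ corresponds to $u=u_0>0$. We use the cover
\[
U_\infty=\{|u|>2\},\quad U_R=\{|u|<3,\ \Re u>-\tfrac1{10}\},\quad U_L=\{|u|<3,\ \Re u<-\tfrac1{20}\}.
\]
The zero of $\tau$ lies outside $U_L$, and in $U_R$ we will not divide by $\tau$. This is why one construction works for every $u_0$.

\emph{Step 1: the outer solution.} Put
\[
\varphi=n\sinh s\cosh s-\sinh s\int_0^\infty\frac{\nu(-\xi-d\cosh p)}{\cosh p+u}\,dp,\qquad T=e^{i(\theta+\Omega-\varphi)}.
\]
By the Plemelj formula, $\varphi_+-\varphi_-=-2\pi i\nu$ for $u<-1$, so $T_+=\tau T_-$ there. Since $\theta+\frac{x^2}{8t}=nu^2$,
\[
\ln T=\frac{in}2e^{-2s}-i\int_0^\infty\nu(-\xi-d\cosh p)\frac{\cosh p+e^{-s}}{\cosh p+u}\,dp\to0\qquad(u\to\infty).
\]

We have $\int_0^\infty\frac{\sinh s\,dp}{\cosh p+u}=s$. By (\ref{nu1}) and (\ref{d}), it follows that
\[
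\varphi-\varphi_*=-\sinh s\int_0^\infty\frac{\nu_1(-\xi-d\cosh p)}{\cosh p+u}\,dp .
\]
Here $|\nu_1(k)|\le C|k|^{1/2}$ and $|\nu_1'|\le C$. Hence
\begin{equation}\label{phi*}
\varphi-\varphi_*=O\big((\xi+d)^{1/2}\ln t\big)
\end{equation}
on bounded subsets of $U_\infty$, and also at $u=u_0$ if $u_0\ge3$. The function $\psi$ is bounded on bounded sets, uniformly in $u_0$. This is because its density $\ln\frac{v+u_0}{1+u_0}$, $v=\cosh p$, vanishes at $v=1$ and has derivative between $0$ and $1/v$.

The function $\ln T-\ln\delta(k,\xi+d)$ is analytic in $|u|>1$ and vanishes at infinity. On $|u|=2$ its real part is $O(\ln t)$, by (\ref{phi*}), (\ref{dbound}) and $\Im\Omega=O(\ln t)$. Hence $|T^{\pm1}|\le t^C$ in $U_\infty$, and
\begin{equation}\label{Tdelta}
\ln T-\ln\delta(k,\xi+d)=O(|u|^{-1}\ln t),\qquad|u|\ge3.
\end{equation}
In particular, $T(\lambda)=\delta(\lambda,0)(1+O((\xi+d)\ln t))$. We set
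\[
\Phi_\infty=\cN B^{-\sigma_3}(Te^{-i\theta})^{\sigma_3}L=\cN e^{-i\varphi\sigma_3}\varrho^{-\sigma_3/2}L.
\]

\emph{Step 2: the solution in $U_R$.} Since $\phi'=2n\sqrt{u^2-1}$, the function $\phi$ maps $\C^+$ onto the exterior of the half-strip $\Re\phi\ge0$, $-\pi n\le\Im\phi\le0$. Thus $0\le\arg\zeta<4\pi/3$ in $\overline{\C^+}$. There $\Im\phi$ increases with $\Re u$ and equals $-\pi n/2$ on the imaginary axis. For $|u|\le3$ we have $|\phi'|\le2\sqrt{10}\,n$, so $\Im\phi\ge-3\pi n/4$ in $U_R\cap\C^+$. Also $|\tau|\le C(\xi+d)^2\le Ce^{-2\pi n}$ for $|u|\le3$. Therefore
\begin{equation}\label{small}
|\tau e^{2i\phi}|\le Ce^{-\pi n/2}\qquad\text{in }U_R\cap\overline{\C^+}.
\end{equation}
In $\C^-$ we use $\phi(\bar u)=\overline{\phi(u)}$.

Let $\cA_\pm(\zeta)=e^{\pm i\pi/3}\Ai(e^{\pm i\pi/3}\zeta)$. Then $\cA_0=\cA_++\cA_-$ and $\cA_+\cA_-'-\cA_+'\cA_-=\frac i{2\pi}$ \cite[\S9.2]{DLMF}. For $\iota\in\{0,+,-\}$ define the analytic vector functions
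\[
\bF_\iota=\omega\Big(\frac{2\pi\zeta^{1/2}}{\sinh s}\Big)^{1/2}\binom{iF_{2m+1}[\cA_\iota]}{F_{2m-1}[\cA_\iota]}.
\]
They satisfy $\bF_0=\bF_++\bF_-$ and $\det(\bF_-,\bF_+)=1$. Put $e_1=e^{-i\varphi_*}\cN^{(1)}$ and $e_2=e^{i\varphi_*}\cN^{(2)}$, and write $\simeq$ for equality with relative error $O(1/n)$. On the overlaps $|\phi|\asymp n$ and $\cN$ is bounded. There the asymptotics of $\Ai$ gives, uniformly in closed subsectors,
\begin{equation}\label{airy}
\begin{aligned}
\bF_-&\simeq e_2&&(-\tfrac{2\pi}3<\arg\zeta<\tfrac{4\pi}3),&\qquad\bF_0&\simeq e_2&&(-2\pi<\arg\zeta<0),\\
\bF_+&\simeq-e_1&&(-\tfrac{4\pi}3<\arg\zeta<\tfrac{2\pi}3),&\bF_0&\simeq-e_1&&(0<\arg\zeta<2\pi).
\end{aligned}
\end{equation}
Take $\rho_2^{1/2}=\varrho^{1/2}(1+O(\xi+d))$, and set $\Phi_R=[f]$ with
\[
f_1=\rho_2^{1/2}\bF_-,\qquad f_3=\rho_2^{1/2}\bF_0,\qquad f_4=-\rho_2^{-1/2}\bF_+,\qquad f_2=(\tau f_1-f_3)/\rho_2.
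\]
These vectors satisfy (\ref{four}). We claim that
\begin{equation}\label{matchR}
\Phi_R=(I+O(1/n))\,(e_1,e_2)\,\varrho^{-\sigma_3/2}L
\end{equation}
on $U_R\cap U_\infty$, and that the same holds with $L$ replaced by $I$ on $U_R\cap U_L$.

First let $|\arg\zeta|\ge\pi/3$. This set contains $U_R\cap U_L$, and for small $c_0$ we have $\chi=0$ on its part in $U_R\cap U_\infty$. There (\ref{airy}) and (\ref{small}) give $[f]\simeq(\varrho^{-1/2}e_1,\varrho^{1/2}e_2)$, as required.

Now let $|\arg\zeta|\le\pi/3$. By (\ref{fL}) and (\ref{airy}), (\ref{matchR}) holds with $L_1$ in place of $L$. Replacing $L_1$ by $L$ costs $O(|1-\chi|e^{-2|\Im\phi|})$. This is $O(e^{-cn})$, because $\chi=1$ near the real axis.

\emph{Step 3: the solution in $U_L$.} Let $\tilde s,\tilde\phi,\tilde\zeta$ be the values of $s,\phi,\zeta$ at $-u$. In $\C^\pm$ we have $s=\tilde s\pm i\pi$ and $\phi=\tilde\phi\mp i\pi n$. Also $\cN(u)=\sigma_3\cN(-u)\sigma_3$. For $\Re u<-\frac1{20}$ put
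\[
\tilde\psi=\psi\mp i\ln\frac{u_0-u}{u_0+1}\quad\text{in }\C^\pm,\qquad\tilde\varphi_*=\tilde\phi+\tilde\psi+im\tilde s.
\]
The function $\tilde\psi$ is bounded on bounded sets, has no jump for $u<-1$, and changes sign across $(-1,-\frac1{20})$. Choose $\tau^{1/2}=(-1)^{m+1}(k/\kappa)(1+O(k))$. By (\ref{d}),
\begin{equation}\label{refl}
e^{-i\varphi_*}=(-1)^m(-k/\kappa)^{\pm1}e^{-i\tilde\varphi_*}\simeq\tau^{\pm1/2}e^{-i\tilde\varphi_*}\qquad\text{in }\C^\pm.
\end{equation}

Let $\tilde\bF_\iota$ be $-\sigma_3\bF_\iota$ with $s,\zeta,\psi$ replaced by $\tilde s,\tilde\zeta,\tilde\psi$. These functions are analytic in $U_L$. They satisfy (\ref{airy}) with $\zeta$, $-e_1$, $e_2$ replaced by $\tilde\zeta$, $e^{-i\tilde\varphi_*}\cN^{(1)}$, $e^{i\tilde\varphi_*}\cN^{(2)}$. Set $\Phi_L=[f]$ with
\[
f_1=(\rho_2/\tau)^{1/2}\tilde\bF_0,\qquad f_2=(\tau/\rho_2)^{1/2}\tilde\bF_+,\qquad f_3=(\tau\rho_2)^{1/2}\tilde\bF_-,\qquad f_4=(f_1-f_3)/\rho_2.
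\]
Again (\ref{four}) holds. On the overlaps, where $|\arg\tilde\zeta|\ge\pi/3$, relation (\ref{refl}) gives $[f]\simeq(\varrho^{-1/2}e_1,\varrho^{1/2}e_2)$. Here we use that in $\C^-$ we have $|f_3|/|f_1|\le C|\tau e^{2i\tilde\phi}|\le Ce^{-\pi n}$. Where $|\arg\tilde\zeta|\le\pi/3$, we use (\ref{fL}), and replacing $L_1$ by $L$ costs $O(|1-\chi|e^{-2|\Im\tilde\phi|})=O(e^{-cn})$. So $\Phi_L$ also satisfies (\ref{matchR}) on its overlaps.

\emph{Step 4: gluing.} By (\ref{matchR}) and (\ref{phi*}), the three matrices match with $\epsilon=1/n$. The matrices $\Phi_R^{\pm1}$ and $\Phi_L^{\pm1}$ are $O(e^{Cn})=O(t^C)$. They fail to be analytic only through $\rho_2$ and $\tau$, and $|\Im k|\le3d$ in their domains. So their contribution to the second sum in (\ref{glue}) is negligible.

For $\Phi_\infty$ it remains to consider the term (\ref{cut}). It is $O(e^{-n|u|})$ for $|u|\ge C_1$, if $C_1$ is large. For $2<|u|\le C_1$, by (\ref{phi*}) and (\ref{refl}), the same term is $O(e^{-2|\Im\phi|})$ on the right and $O(e^{-2|\Im\tilde\phi|})$ on the left. Both are $O(e^{-cn})$ on the support of $\nabla\chi$.

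Lemma \ref{dbar} now applies, and $M^R=B^{\sigma_3}E\Phi e^{i\theta\sigma_3}$ is a regular solution with the stated profile. If $u_0<3$, then $E\Phi=(I+O(1/n))\Phi_R$ at $k=0$, with the same first factor on both sides of $\R$. Since $\rho_2(0)=\varrho$, we have $f_1-\varrho f_4=f_3\parallel\bF_0$ at this point. This is the first line of (\ref{h0A}). If $u_0\ge3$, then $\Phi=\Phi_\infty$ at $k=0$, and the second line follows from (\ref{phi*}). \qed

\section*{Appendix B}
\textit{Proof of Proposition \ref{pPC}.}
Now $u=(k+\xi)/r$, and the cover consists of $\{|u|<3\}$ and $\{|u|>2\}$. We have $\epsilon\to0$. In the disc $|u|\le3$, extend $\nu$ as $-\frac1{2\pi}\ln\tau$. There $|\nu|\le C\ln t$, $\Re\nu\ge-C$, $|\Im\nu|\le\frac12$, and $\nu(k)-\nu(-\xi)=O(r/\ell)$. By Stirling's formula, $\beta_j=O(\ln t)$ and $\beta_j(k)-\beta_j(-\xi)=O(\epsilon\ln t)$.

\emph{Step 1: the model.} Regard $\rho_1,\rho_2$ as parameters, which determine $\nu$ and $\beta_j$. Put
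\[
f_4=e^{\pi\nu/4}\binom{D_{i\nu}(\omega w)}{\omega\beta_2D_{i\nu-1}(\omega w)},\qquad
f_1=e^{\pi\nu/4}\binom{\bar\omega\beta_1D_{-i\nu-1}(\bar\omega w)}{D_{-i\nu}(\bar\omega w)},
\]
and $f_2(w)=e^{-\pi\nu}\sigma_3f_4(-w)$, $f_3(w)=-e^{-\pi\nu}\sigma_3f_1(-w)$. The linear relations (\ref{four}) follow from (\ref{beta}) and the connection formulas \cite[\S12.2]{DLMF}
\[
D_a(z)=e^{\pm i\pi a}D_a(-z)+\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{\pm i\pi(a+1)/2}D_{-a-1}(\mp iz).
\]
Since $\beta_1\beta_2=\nu$, both $f_1$ and $f_4$ solve the traceless system $f'=\left(\begin{smallmatrix}-iw/2&i\beta_1\\-i\beta_2&iw/2\end{smallmatrix}\right)f$. Letting $w\to+\infty$ gives $\det(f_4,f_1)=1$.

We need bounds that are uniform in the order. For $\Re z\ge0$ we have \cite[\S12.5]{DLMF}
\[
e^{z^2/4}D_a(z)=\frac1{\sqrt{2\pi}}\int_{\Im p=-1}e^{-p^2/2}(z+ip)^a\,dp.
\]
Let $|\Re a|\le3$. The integral is then $O(e^{\pi|a|/2}(1+|z|)^3)$. For $|z|\ge c(1+|a|)$, apply Taylor's formula to $(1+ip/z)^a$ on $|p|\le|z|/2$. The remaining $p$ contribute $O(e^{-|z|^2/8+C|z|})$, and the linear term integrates to zero. This gives
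\begin{equation}\label{va}
v_a(z):=z^{-a}e^{z^2/4}D_a(z)=1+O\big((1+|a|)^2|z|^{-2}\big).
\end{equation}
For $|\Re a|\le2$, Cauchy's estimate gives the corresponding bounds for the derivatives in $a$.

Divide the $w$-plane into four sectors by the lines $\Im w=\pm\Re w$. In the upper and lower sectors use $[f]$ itself, and in the right and left sectors use (\ref{fL}). Then every $D_a$ is evaluated in $\Re z\ge0$. This has two consequences.

First, for $|u|\le3$ the matrix $[f]e^{iw^2\sigma_3/4}$, its inverse, and its derivatives in the parameters are $O(t^C)$.

Second, consider $\mathsf Z=[f]L^{-1}w^{-i\nu\sigma_3}e^{iw^2\sigma_3/4}$, where $L$ is built with the same parameters. This matrix has no jump on $\R$, and for $|u|\ge2$
\begin{equation}\label{ZV}
\mathsf Z=\begin{pmatrix}v_{i\nu}(\pm\omega w)&\frac{\beta_1}wv_{-i\nu-1}(\pm\bar\omega w)\\\frac{\beta_2}wv_{i\nu-1}(\pm\omega w)&v_{-i\nu}(\pm\bar\omega w)\end{pmatrix}+\text{negligible}.
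\end{equation}
The signs are chosen so that the arguments have nonnegative real part. The last term comes from $L_1L^{-1}-I$ in the right and left sectors. It is supported where $\chi\ne1$ and is bounded by (\ref{cut}), which is negligible for $|k+\xi|\ge2r$.

Let $Z$ be $\mathsf Z$ with the parameters frozen at $k=-\xi$. Then (\ref{va}) and (\ref{ZV}) give (\ref{Z}). The derivative $\partial_{\bar u}Z$ is supported where $\nabla\chi\ne0$ and is negligible for $|u|\ge2$. Let $Z_k$ be $\mathsf Z$ with the parameters $\rho_j(k)$. By (\ref{ZV}), $Z_k-Z=O(\epsilon)$ for $2\le|u|\le3$.

\emph{Step 2: gluing.} Put $\Delta(k)=e^{ix^2/(8t)}w^{-i\nu(k)}\delta(k,\xi)$ in the disc. This function has no jump, and $\delta e^{-i\theta}=\Delta\,w^{i\nu(k)}e^{-iw^2/4}$. For $z\le-\xi$ we have $|\nu'(z)|\le C/(\ell+|z+\xi|)$ and $|\nu''(z)|\le C\ell^{-2}$. Hence, for $|k+\xi|\le\ell/2$,
\begin{equation}\label{dlip}
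\frac d{dk}\big[\ln\delta(k,\xi)-i\nu(-\xi)\ln(k+\xi)\big]=i\int_{-\infty}^{-\xi}\frac{\nu'(z)}{z-k}\,dz=O\Big(\frac1\ell\ln\frac1{|k+\xi|}\Big).
\end{equation}
So $\Delta$ is continuous in the disc, $\Delta(-\xi)=\Delta_\xi$, and $\Delta/\Delta_\xi=1+O(\epsilon)$. The function $\bar\partial\ln\Delta=-i(\bar\partial\nu)\ln w$ is negligible. Set
\[
\Phi_0=(\Delta/\Delta_\xi)^{\sigma_3}[f]\quad(|u|<3),\qquad
\Phi_\infty=Z\Delta_\xi^{-\sigma_3}(\delta e^{-i\theta})^{\sigma_3}L\quad(|u|>2),
\]
where $[f]$ and $L$ are taken with the parameters $\rho_j(k)$. Both matrices have exactly the jump $J_0$. On the overlap,
\[
\Phi_0\Phi_\infty^{-1}=(\Delta/\Delta_\xi)^{\sigma_3}Z_k(\Delta/\Delta_\xi)^{-\sigma_3}Z^{-1}=I+O(\epsilon).
\]
The second sum in (\ref{glue}) is negligible. For $\Phi_0$ this follows from the bounds $O(t^C)$ of Step 1. For $\Phi_\infty$ it follows from (\ref{dbound}) and (\ref{cut}). By Lemma \ref{dbar}, $M^R=\Delta_\xi^{\sigma_3}E\Phi e^{i\theta\sigma_3}$ is a regular solution with the stated profile.

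\emph{Step 3: the vector $h_0$.} If $\xi\ge3r$, then $\Phi=\Phi_\infty$ at $k=0$. So $(M_-^{R(1)},M_+^{R(2)})=\hat Y\delta^{\sigma_3}$ there, which gives the first formula for $h_0$.

Consider now part (b). The point $k=0$ corresponds to $w=y$. With the parameters taken at $k=0$,
\[
(-H_1,H_2)^\top=e^{-\pi\nu/4}\Delta_0\,\Delta_0^{\sigma_3}(f_1-\varrho f_4)(y).
\]
Since $\nu(0)$ is real, $|\Delta_0|\asymp1$, and the unimodular matrix $(f_4,f_1)(y)$ is bounded for $y\ge0$. Hence $|H_1|+|H_2|\asymp1$.

If $\xi<3r$, then $E\Phi=(I+O(\epsilon))[f]$ at $k=0$, with the parameters taken at $k=0$. The claim follows, because $\Delta_\xi=\Delta_0(1+O(\xi\ln t))$.

If $\xi\ge3r$, we use the first formula for $h_0$. By (\ref{dlip}),
\[
\delta(0,\xi)=\Delta_0\,y^{i\nu(0)}e^{-iy^2/4}\big(1+O(\xi\ln t)\big).
\]
By (\ref{ZV}), moving the parameters of $Z$ from $-\xi$ to $0$ changes it by $O(\xi)$. So $Z|_{k=0}=(f_4,f_1)(y)\,y^{-i\nu(0)\sigma_3}e^{iy^2\sigma_3/4}+O(\xi)$. Thus $h_0\parallel(-H_1,H_2)^\top+O(\epsilon_1)$ in this case too. \qed

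\end{document}
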